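\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\CC}{\mathbf C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\tK}{\widetilde K_0}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Contractible Monotone Properties of Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

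\begin{abstract}
The topological approach to Karp's evasiveness conjecture rests on the fact that
a non-evasive monotone property is a contractible simplicial complex. We prove
that, for infinitely many $n$, there is a nontrivial monotone property of
directed graphs on $n$ vertices whose complex is contractible.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{monotone property} of directed graphs on $[n]=\{1,\dots,n\}$ is a
simplicial complex on the set of the $n(n-1)$ arcs which is invariant under
$S_n$. It is \emph{nontrivial} if it contains the empty directed graph but not
the complete one. Karp's conjecture asserts that nontrivial monotone properties
of graphs and of directed graphs are evasive: to test such a property, one must
in the worst case examine every edge or arc. Kahn, Saks and Sturtevant \cite{KSS}
showed that a non-evasive property is contractible, and they used the fixed point
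theorems of Oliver \cite{O} to exclude contractibility when $n$ is a prime power.
This method has been developed much further (see, for example, Yao \cite{Y},
Chakrabarti--Khot--Shi \cite{CKS}, Babai--Banerjee--Kulkarni--Naik \cite{BBKN}),
but the conjecture is open \cite{BMZ, Sun}. Oliver and Lutz \cite{L} found
acyclic and contractible vertex-transitive complexes which are not simplices, and
Jonsson \cite{J} found a rationally acyclic graph property on six vertices. We
know of no earlier nontrivial property of graphs or directed graphs which is
$\bZ$-acyclic.

\begin{theorem}\label{main}
For infinitely many $n$ there is a nontrivial monotone property of directed
graphs on $n$ vertices which is a contractible simplicial complex.
\end{theorem}

Thus Karp's conjecture for directed graphs cannot be proved by excluding
contractibility. We do not decide whether our examples are evasive, and the
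construction does not cover undirected graphs.

The proof follows Oliver's method of attaching cells with prime power isotropy
\cite{O}, in the algebraic form given to it by Hambleton and Yal\c c\i n
\cite[\S 3]{HY}. The difficulty is that the cells have to be sets of arcs. In
Section \ref{fixed} we use results of Arone and Brantner \cite{AB} to find a
starting complex with the right Euler characteristics. In Sections \ref{attach}
and \ref{obstruction} we make it acyclic, using auxiliary vertices whose number
we control. In Section \ref{realize} we encode the auxiliary vertices by the
directions of arcs.

\section{Fixed sets of complexes of graphs}\label{fixed}

Let $G=S_n$. We call the elements of $[n]$ \emph{points}, and we write $E$ for
the set of unordered pairs of points. A graph is a subset of $E$. A finite group
is \emph{hypoelementary} if it has a normal $p$-subgroup with cyclic quotient,
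and \emph{hyperelementary} if it has a normal cyclic subgroup of prime power
index.

Let $X$ be an invariant family of subsets of a finite $G$-set $\Omega$, which
contains every set lying between two of its members. The vectors in
$[0,\infty)^\Omega$ with support in $X$ form a space whose one-point
compactification is a finite pointed $G$-CW complex. We denote it again by $X$.
For $L\le G$, the fixed set $X^L$ has one cell for each $L$-invariant member of
$X$. The boundary map in its reduced chain complex $\CC(X^L)$ deletes one
$L$-orbit. Homology and Euler characteristics are always reduced. We use two
facts repeatedly. The fibres of a monotone map from $X^L$ to a poset are the
subquotients of a filtration of $\CC(X^L)$. A family which is closed under
\emph{toggling} (adding or removing) a given $L$-orbit is acyclic.

We apply this to a family $A$ of graphs by replacing each graph $H$ by
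$E\setminus H$. So the boundary map \emph{adds} edges. We shift the grading of
$\CC(A^L)$, and normalize its Euler characteristic, by
$$\deg_L H=|[n]/L|-|H/L|,\qquad \chi_L(A)=\sum_{H\in A^L}(-1)^{|H/L|}.$$
Let $\Conn(I)$ be the family of connected graphs on a finite set $I$, graded in
the same way with $I$ in place of $[n]$.

\begin{lemma}\label{conn}
Let $L$ act faithfully on $I$.
\begin{enumerate}
\item $\Conn(I)^L$ is acyclic unless $I$ is a union of $\mu$ copies of one
transitive $L$-set $O$. In that case, with $a=|\Aut_L O|$,
$$\chi_L(\Conn I)=(-a)^{\mu-1}(\mu-1)!\,\chi_L(\Conn O).$$
\item If $L$ is elementary abelian of rank $e\ge0$ and acts freely, then
$\Conn(I)^L$ has homology only in degree $1-e$.
\item Suppose that $\Conn(I)^L$ is not acyclic. Then every normal $p$-subgroup of
$L$ is elementary abelian and acts freely. If $L$ is hypoelementary or
hyperelementary, then $p^2$ divides $|O|$ for at most one prime $p$.
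\end{enumerate}
\end{lemma}

\begin{proof}
The complex of disconnected invariant graphs is homotopy equivalent to the proper
part of the lattice of invariant partitions. So (1) and (2) follow from the
description of the fixed sets of the partition complex in \cite[\S 1]{AB}. That
description also reduces (3) to the case $I=O=L/L_0$, where the lattice is the
interval $[L_0,L]$. By Bj\"orner--Walker \cite{BW} the interval is complemented.
So for each normal subgroup $N$ there is $M\ge L_0$ with $MN=L$ and
$M\cap N\le L_0$.

Let $R$ be a normal $p$-subgroup. For $N=\Phi(R)\le\Phi(L)$ we get $M=L$, so
$\Phi(R)=1$. For $N=R$ we find that $L_0\cap R=M\cap R$ is normal in $L$, hence
trivial. This proves the first assertion, and the hyperelementary case follows.
If $L/R$ is cyclic, take $N/R=\Phi(L/R)$. Then $MR=L$, so
$N=(M\cap N)R\le L_0R$, and $|L:L_0R|$ is squarefree.
\end{proof}

Let $m_0\ge10^6$ be an absolute constant, large enough for Lemma \ref{frames}.
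Fix distinct primes $p_1,p_2,p_3\in[m_0,2m_0]$. Let $q$ be the largest prime
power dividing $n(n-1)$, and let $\alpha$ be the largest exponent of a prime in
$n(n-1)$.

\begin{lemma}\label{numbers}
There is an infinite sequence of integers $n$ such that $(p_1p_2p_3)^2$ divides
$n-1$, and $\rad(n)$, $q$ and $(\log n)^\alpha$ are all $n^{o(1)}$.
\end{lemma}

\begin{proof}
Let $k$ be a large factorial, let $h$ be the product of the primes up to $k$
other than the $p_i$, and put $n=h^k$. Then $p_i^2\mid n-1$ and
$\log n\asymp k^2$. The primes dividing $n$ are at most $k$ and have exponent
$k$. Let $r$ be a prime dividing $n-1$, and let $e$ be the order of $h$ modulo
$r$. The $r$-part of $n-1$ divides $k\Phi_e(h)$, where $\Phi_e$ is the cyclotomic
polynomial. So it is at most $k(h+1)^{\varphi(e)}$, and
$\varphi(e)\le\varphi(k)=o(k)$. If $r>k$, the exponent of $r$ is therefore
$o(k^2/\log k)$. Otherwise $r$ is one of the $p_i$, so $e$ is bounded and the
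exponent is $O(k)$.
\end{proof}

From now on $n$ is a large term of this sequence. Let $\cF$ be the family of
elementary abelian subgroups of $G$ which act freely outside at most one fixed
point. A member of $\cF$ is determined up to conjugacy by its order, which is at
most $q$. A graph is \emph{small} if each component has at most $2n/3$ points,
and $\cN$ denotes the family of small graphs. A graph is
\emph{$(K,b)$-coarse} if its partition into components is refined by a
$K$-invariant partition with at most $b$ orbits of blocks.

\begin{lemma}\label{base}
Let $L\le G$ and $K\in\cF$.
\begin{enumerate}
\item Up to a shift by one, $\CC(\cN^L)$ is equivalent to a filtered complex with
subquotients $\CC(\Conn([n])^L)$ and $\CC(\Conn([n]\setminus v)^L)$,
$v\in[n]^L$. The homology of $\cN^K$ lies in degrees from $-\log_2n$ to $3$.
\item Fix a $K$-invariant partition with $b$ orbits of blocks. The $K$-invariant
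graphs with these components have no homology in degrees below $-b\log_2n$.
\item For $b\ge2$, the small $K$-invariant graphs which are not $(K,b)$-coarse
have no homology in degrees $\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
The family of all graphs is acyclic. Filter the graphs which are not small by
their largest component $U$. If $U$ omits at least two points, we can toggle an
orbit of pairs outside $U$. With Lemma \ref{conn}, this gives (1). The complex in
(2) is a tensor product of $b$ complexes of connected graphs, so Lemma \ref{conn}
applies. For $K=1$ its homology is in degree $b$, which gives (3) in that case.

For $K\ne1$ the family in (3) is acyclic. To see this, toggle an orbit $O$ of
pairs lying inside one orbit of points. This does not change the number of orbits
of components. The graphs $H$ left over are those for which $H\cup O$ is not
small. Filter them by the largest component $U$ of $H\cup O$. The complement of
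$U$ contains a free orbit of points, and we toggle an orbit of pairs inside it.
\end{proof}

\begin{definition}
An \emph{extension} $X$ consists of a finite $G$-set $V$ of \emph{apexes}, and
families $A_\sigma\subseteq\cN$ for $\sigma\subseteq V$, such that
\begin{enumerate}
\item $A_\emptyset=\cN$, $gA_\sigma=A_{g\sigma}$, and $A_\sigma\subseteq A_\tau$
when $\tau\subseteq\sigma$;
\item $A_\sigma$ contains all small supergraphs of its members;
\item if $A_\sigma\ne\emptyset$, then $\sigma$ meets each $G$-orbit at most once.
\end{enumerate}
A \emph{simplex} of $X$ is a nonempty $\sigma$ with $A_\sigma\neq\emptyset$. A
\emph{cell} is a pair $(\sigma,H)$ with $H$ small, and it belongs to $X$ if
$H\in A_\sigma$. We identify it with the subset $\sigma\sqcup(E\setminus H)$ of
$V\sqcup E$, and give it degree $|\sigma|+\deg_LH$ when it is $L$-fixed.
\end{definition}

We now construct the first extension $X_0$. For each $\nu\in\{n,n-1\}$ we need
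integers $\gamma_{\nu,m}$ such that
\begin{equation}\label{gamma}
\sum_{m\mid\mu}m\,\gamma_{\nu,m}=1
\end{equation}
whenever $\mu\mid\nu$ and $p^2$ divides $\nu/\mu$ for at most one prime $p$. If
$\nu=n$, put $N=n$ and $J(\mu)=\{p: p^2\mid n/\mu\}$. If $\nu=n-1$, put
$N=p_1p_2p_3$ and $J(\mu)=\{p_i: p_i\nmid\mu\}$. For $\mu\mid N$, define
$f(\mu)\in[0,N)$ by its residue modulo the $p$-part of $N$, for each $p\mid N$:
this residue is $1$ if $|J(\mu)\setminus\{p\}|\le1$, and $0$ otherwise. Then
$f(\mu)\equiv f(\mu/p)$ modulo the $p$-part of $N$. So M\"obius inversion gives
integers $\gamma_{\nu,m}$, zero for $m\nmid N$, with
$f(\mu)=\sum_{m\mid\mu}m\gamma_{\nu,m}$.

Since $f(\mu)=1$ when $|J(\mu)|\le1$, we have (\ref{gamma}). Moreover $f(\mu)$
depends only on $J(\mu)$, and vanishes when $|J(\mu)|\ge3$. So if
$\gamma_{n,m}\ne0$, then $\rad(n)\le n/m\le q^2\rad(n)$. In both cases
$\gamma_{\nu,m}\ne0$ implies that $m\ge m_0$, $\nu/m\ge100$ and
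$|\gamma_{\nu,m}|\le m^7$.

A \emph{frame} $y$ of type $(\nu,m)$ is an arrangement of $\nu$ of the points in
$d=\nu/m$ unordered rows and $m$ columns numbered $1,\dots,m$. If $\nu=n-1$, the
remaining point forms column $0$. The odd columns and the even columns form the
two \emph{sides} of $y$. Let $F_y$ be the graph which joins column $i$ to column
$i+2$ along the rows, for $1\le i\le m-2$, together with the following edges.
If $\nu=n-1$, join column $0$ to all of column $2$. If $\nu=n$, join column $2$
to column $6$ along the rows, and add the complete graphs on column $2$ and on
column $4$.

Consider the small graphs which contain $F_y$ and induce a connected graph on
column $1$. Their components are the two sides. Call an edge \emph{extra} if it
is neither in $F_y$ nor inside column $1$. Let $A_y^+$ consist of those graphs
which have an extra edge, and $A_y^-$ of those with an extra edge on each side.
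The apexes of $X_0$ are $|\gamma_{\nu,m}|$ copies of the $G$-set of frames of
each type $(\nu,m)$. We put $A_{\{y\}}=A_y^{\pm}$ according to the sign of
$\gamma_{\nu,m}$, and there are no larger simplices.

\begin{theorem}\label{start}
If $L\le G$ has a normal $p$-subgroup outside $\cF$, then $X_0^L$ is acyclic. If
$L\ne1$ is hypoelementary or hyperelementary, then $X_0^L$ has Euler
characteristic zero.
\end{theorem}

\begin{proof}
If $L$ fixes $y$, then it acts faithfully on column $1$, and $(A_y^\pm)^L$ has
the homology of $\Conn(\text{column }1)^L$ up to a shift. So the first assertion
follows from Lemmas \ref{conn} and \ref{base}(1).

For the second, fix $\nu$. All the terms belonging to $\nu$ vanish unless $L$
acts on $\nu$ of the points as on $\mu$ copies of a transitive set $O$, where
(\ref{gamma}) holds for $\mu$. Frames of type $(\nu,m)$ are then fixed only if
$\mu=km$, and there are $\mu!\,a^\mu/(k!\,a^k)$ fixed frames. For each of them
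$|F_y/L|\equiv(m-1)k$ modulo $2$. So one copy of the set of frames contributes
$$\pm\frac{\mu!\,a^{\mu}}{k!\,a^{k}}(-1)^{(m-1)k}(-a)^{k-1}(k-1)!\,
\chi_L(\Conn O)=\pm\, m\,\chi_L(\Conn(\mu O))$$
to $\sum(-1)^{|\sigma|+|H/L|}$. By (\ref{gamma}) these terms cancel the
contribution $-\chi_L(\Conn(\mu O))$ of $\cN$.
\end{proof}

\section{Attaching cells}\label{attach}

Let $X$ be an extension and $K\in\cF$. We write $s_K(X)$ for the least integer
$s\ge\log_2n$ such that $K$ fixes at most $2^{ns}$ simplices, and each of these
simplices $\sigma$ has the following properties: $|\sigma|\le s$, all graphs in
$A_\sigma$ are $(K,s)$-coarse, and $A_\sigma^K$ has no homology in degrees below
$-s$.

We have $s_K(X_0)=n^{o(1)}$. Indeed, by Lemma \ref{conn}(2) the homology of
$(A_y^\pm)^K$ is in degree at least $-\log_2 n-1$ if $\nu=n-1$. If $\nu=n$, the
two complete graphs lower this bound by at most $d^2=n^{o(1)}$.

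An extension $X'$ is a \emph{$K$-enlargement} of $X$ if it is obtained by adding
orbits $G/K$ of apexes, without changing $A_\sigma$ for any set $\sigma$ of old
apexes. It is \emph{controlled} if
$$s_L(X')\le s_L(X)+O(\log n)\,|K:L|\,s_K(X)\qquad\text{for all }L\le K.$$
The \emph{size} of an integer matrix is the number of bits needed to write it
down. The next theorem replaces the attaching of cells in Oliver's construction.

\begin{theorem}\label{cells}
Let $K\in\cF$ and $W=N_G(K)/K$, and suppose that $s=s_K(X)\le n^{1/10}$. Put
$\Lambda=2^{ns\log n}$.
\begin{enumerate}
\item There is a $K$-enlargement $X_1$ of $X$ such that the homology of $X_1^K$
is a single module $P$. It is a $\bZ$-pure submodule of a based free
$\bZ W$-module $\bZ\cX$, spanned by the columns of a matrix of size
$\Lambda^{O(1)}$.
\item Let $\phi\colon\bZ\cX\to F$ be a map of free $\bZ W$-modules of size
$\Lambda^{O(1)}$. There is a controlled $K$-enlargement $X'$ of $X$ such that
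$\CC(X'^K)$ is equivalent to the two-term complex $\phi\colon P\to F$.
\item Let $u\in\bZ W$ have coefficients between $0$ and $n$. There is a
controlled $K$-enlargement $X'$ of $X$ such that $\CC((X'/X)^K)$ is
$\bZ W$-homotopy equivalent to the two-term complex $u\colon\bZ W\to\bZ W$.
\end{enumerate}
\end{theorem}

Put $b=2s+1$. Two $K$-fixed cells of degree $b$ are \emph{adjacent} if they are
faces of one $K$-fixed cell of degree $b+1$. A \emph{forest} is a small
$K$-invariant graph whose orbits of edges form a forest on $[n]/K$ with exactly
$b$ trees. We regard it as a cell $(\emptyset,H)$ of degree $b$.

\begin{lemma}\label{forests}
Any two forests are joined by a sequence of $n^{O(1)}$ forests, each adjacent to
the next.
\end{lemma}

\begin{proof}
Replacing one orbit of edges by another is an adjacency. Move leaves from a
largest tree to a smallest one until the trees are as equal as possible. The
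graphs stay small, and at the end each tree covers at most $n/5$ points. By basis
exchange we can change a tree covering at most $2n/3$ points into any other tree
on the same vertices. In particular we can make any of its vertices a leaf, and
move that vertex to another tree. Given two balanced forests, number their trees.
First move into each tree one of the vertices which it should finally contain,
and then move all the other vertices. No tree becomes empty, and none covers more
than $2n/5$ points. Finally apply basis exchange in each tree.
\end{proof}

\begin{proof}[The proof of Theorem \ref{cells}]
(1) For $K$-fixed $\sigma$ and any graph $H$, put
$$\deg_K(\sigma,H)=|\sigma|+|[n]/K|-\sum_{e\in H}|Ke|^{-1}.$$
This extends the degree of $K$-fixed cells, and it decreases strictly on passing
to a face. By Lemma \ref{base}(1) and the definition of $s$, the homology of
$X^K$ lies in degrees from $-s$ to $2s$.

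For $j=-s,\dots,b$ in turn, let $Z$ be the set of cells $(\sigma,H)$ of the
current extension such that $K$ fixes $\sigma$, $H$ is $(K,b)$-coarse, and
$\deg_K(\sigma,H)\le j$. Add an apex $y$ with stabilizer $K$, the cells
$y\cup z$ for $z\in Z$, and all their translates. Suppose that the $K$-fixed set
had no homology below degree $j$. The only $K$-fixed cells with $H$ not
$(K,b)$-coarse have $\sigma=\emptyset$. So by Lemma \ref{base}(3), $Z^K$ has
homology only in degree $j$, where it is free abelian and maps onto $H_j$ of the
fixed set. The new $K$-fixed cells have chain complex $\bZ W\otimes\CC(Z^K)$,
shifted by one. Hence this step kills $H_j$, and otherwise changes only
$H_{j+1}$.

Before the last step the homology is a free abelian group in degree $b$. After
it, the homology is the kernel $P$ of the map from $\bZ W\otimes H_b(Z^K)$ to this
group. Let $\cX$ be the set of $K$-fixed cells of degree $b+1$ added in the last
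step. They are maximal cells, $W$ permutes them freely, and $P$ is pure in
$\bZ\cX$. There are $\Lambda^{O(1)}$ cells of $X_1^K$ in degrees $b$ and $b+1$,
and $P$ is a coordinate projection of the group of cycles. So the bound on the
size follows from \cite[Ch.~5]{Sch}.

\smallskip
(2) We first join each cell $(\sigma,H)\in Z^K$ of degree $b$ to a forest. Here
$Z$ is the set used in the last step. Replace the apexes of $\sigma$, one at a
time, by new apexes with stabilizer $K$, which are used for no other cell of
$Z^K$. Since $H$ has at most $b$ orbits of components, we obtain a forest by
deleting $|\sigma|$ suitable orbits of edges. Delete them one at a time, each
together with one of the new apexes. Consecutive cells are adjacent.

A \emph{circuit} is a simple graph with a free $W$-action and the following
equivariant data. Each node $t$ carries a set $U_t$ of $K$-fixed cells. Either all
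of them have degree $b$, or $U_t$ consists of a cell $\rho_t$ of degree $b+1$ and
one, two or three of its faces of degree $b$. Each edge $tt'$ carries a cell
$a\in U_t\cap U_{t'}$ of degree $b$. A circuit defines a two-term complex of free
$\bZ W$-modules, which maps relations to generators. The generators are the pairs
$(t,a)$ with $a\in U_t$ of degree $b$. Each edge gives the relation
$(t,a)=(t',a)$, and each $\rho_t$ gives the relation that the signed sum of its
faces in $U_t$ is zero.

A sequence of adjacent cells gives a path, which we call a \emph{wire}. It
identifies the generators at its ends up to sign. Choose three forests
$a_1,a_2,a_3$ which are faces of one cell $\rho=(\emptyset,H)$ of degree $b+1$,
and orient them so that they have coefficient $1$ in $\partial\rho$. The node
$\{\rho,a_i,a_j\}$ gives $a_i=-a_j$. So a detour through $a_1,a_2,a_3,a_1$
reverses the sign of a wire. By Lemma \ref{forests}, any two generators
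represented by forests can therefore be identified with either sign. The node
$\{\rho,a_1,a_2,a_3\}$ performs an addition.

Start with one orbit of nodes carrying a single forest for each basis element of
$F$. By additions and doublings, produce a generator equal to $\phi(x)$ for each
$x=y\cup z$ with $z\in Z^K$ of degree $b$. Regard $y$ as a node carrying all these
cells $z$, and join $(y,z)$ to the generator $\phi(x)$ by a wire. Add all
$W$-translates. We give every wire at least two interior nodes, each in a new
orbit. The circuit has $\Lambda^{O(1)}$ nodes. Its relations determine the other
generators successively from the basis of $F$. So its complex is equivalent to
$F$, with $(y,z)$ corresponding to $\phi(y\cup z)$.

Now turn each orbit of nodes, other than that of $y$, into an orbit $G/K$ of new
apexes. Consider the cells $t\cup a$ for $a\in U_t$, the cells $\{t,t'\}\cup a$
for the edges, and their $G$-translates. Let $X^+$ be obtained from $X_1$ by
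adding these cells and all their faces. Let $U$ be the set of cells of $X^+$ which
contain one of them, and put $X'=X^+\setminus U$.

The graph of a cell in a wire changes only after all its old apexes have been
replaced. So $X^+$ is a $K$-enlargement of $X_1$. For each new simplex $\tau$, the
family $A_\tau$ in $X^+$ consists of all small supergraphs of a single
$K$-invariant graph. This graph has at most $2n$ edges and at most $q(b+1)$
components, so one of its components is not complete. Toggling an orbit of
missing pairs inside components shows that $A_\tau^L$ is acyclic for all
$L\le K$. Hence $(X^+)^K$ has homology $P$.

The $K$-fixed cells of $U$ are exactly the generators and relations of the
circuit, so $\CC(U^K)$ is its complex. The exact sequence
$$0\to\CC(X'^K)\to\CC((X^+)^K)\to\CC(U^K)\to0$$
identifies $\CC(X'^K)$ with $\phi\colon P\to F$. Every cell of $U$ contains an
apex not in $X$, so $X'$ is a $K$-enlargement of $X$.

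It remains to see that $X'$ is controlled. There are $\Lambda^{O(1)}$ new
simplices, each with $O(s)$ apexes. Up to translation, a new simplex $\tau$ is
fixed by $K$ and its graphs are $(K,b+1)$-coarse. For $L\le K$ they are therefore
$(L,b')$-coarse, where $b'=(b+1)|K:L|$. The family $A_\tau$ is obtained by
removing some graphs with at most $n+O(s|K|)$ edges from one of the following:
\begin{itemize}
\item a family $A_\sigma$ of $X$, where $\sigma$ is a $K$-fixed simplex;
\item the family of small $(K,b)$-coarse graphs;
\item a family whose $L$-fixed set is acyclic.
\end{itemize}
By Lemma \ref{base}(2), the $L$-fixed sets of these have no homology below degree
$-s_L(X)-b'\log_2n$. Let $H$ be an $L$-invariant graph which was removed. A
spanning forest of $H/L$ accounts for at least $n-b'|L|$ of its edges, and every
orbit of edges has at least $|L|/2$ elements. Hence $\deg_LH\ge-O(b')$, which
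gives the required bound.

\smallskip
(3) Start with one orbit of generators $f$, and produce $uf$ as above. Join it by
a wire to a node $\{\rho,a_1\}$, which sets it equal to zero. The complex of this
circuit is equivalent to $u\colon\bZ W\to\bZ W$. Now form $X'$ as in (2), with
$X$ in place of $X_1$.
\end{proof}

\section{The finiteness obstruction}\label{obstruction}

In this section we complete the construction of an acyclic extension.

\begin{theorem}\label{acyclic}
There is an acyclic extension $X$ with $s_1(X)=n^{o(1)}$, obtained from $X_0$ by a
sequence of $K$-enlargements with $K\in\cF$.
\end{theorem}

List the conjugacy classes in $\cF$ as $K_1,\dots,K_r=1$, by decreasing order. A
finite pointed $G$-CW complex $Z$ is \emph{$i$-ready} if
\begin{enumerate}
\item $Z^R$ is $\bF_p$-acyclic for every nontrivial $p$-subgroup $R$ not conjugate
to one of $K_i,\dots,K_r$, for all primes $p$, and
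\item $Z^L$ has Euler characteristic zero for every hypoelementary subgroup $L$
not of prime power order.
\end{enumerate}
By Theorem \ref{start}, $X_0$ is $1$-ready. We recall Oliver's argument \cite{O}.

\begin{lemma}[Oliver]\label{oliver}
Let $Z$ be $i$-ready, and put $K=K_i$ and $W=N_G(K)/K$. Suppose that the homology
of $Z^K$ is a single $\bZ$-free module $P$. If $K\ne1$ is a $p$-group, then
$P/pP$ is a free $\bF_pW$-module. If $K=1$, then $P$ is projective.
\end{lemma}

\begin{proof}
The singular set of a Sylow $p$-subgroup of $W$ on $Z^K$ is $\bF_p$-acyclic, so
$P/pP$ is projective. For $K=1$ this holds for all $p$. For $K\ne1$, the Lefschetz
formula shows that the Brauer character vanishes off the identity.
\end{proof}

So an $i$-ready complex can be made $r$-ready by attaching cells of types
$G/K_j$, $j\ge i$. We call the result a \emph{completion}. The chain complex of
an $r$-ready complex $Z$ is equivalent to a finite projective complex, and has a
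finiteness obstruction $o(Z)\in\tK(\bZ G)$.

To compare completions we use a generalized Swan homomorphism. Let $S\le G$, let
$T$ be a permutation $\bZ S$-lattice, and let $u$ be an automorphism of $T$ in the
stable module category. The mapping cone of $u$ is equivalent to a finite
projective complex. Its obstruction $\sw(u)\in\tK(\bZ S)$ is additive in $u$. The
stable endomorphism ring of $T$ is the product of those of its $p$-adic
completions $\widehat T_p$, and units in the latter lift to automorphisms of
$\widehat T_p$. So we can define $\sw(u)$ for an automorphism $u$ of a summand $M$
of $\widehat T_p$, by extending it by the identity on a complement and at the
other primes. Two such extensions become conjugate on the direct sum, so $\sw(u)$
depends only on $M$ and $u$. It commutes with induction and restriction.

Let $B_i\subseteq\tK(\bZ G)$ be generated by the classes $\sw(u)$, for all $p$
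and all such modules $M$ whose indecomposable summands have vertices among
$K_i,\dots,K_r$. Then $B_r=0$.

\begin{lemma}\label{swan}
Let $Z$ be a finite pointed $S$-CW complex. Suppose that $Z^R$ is
$\bF_p$-acyclic for all nontrivial $p$-subgroups $R$ and all $p$, and that $Z^L$
has Euler characteristic zero for all $L\ne1$. Then $o(Z)=\sw(u)$ for a stable
automorphism $u$ of a permutation lattice whose stabilizers occur in $Z$ away
from the base point.
\end{lemma}

\begin{proof}
After attaching free cells, we may assume that the only homology is a projective
module $P$ in the top degree. Infinitely many further free cells, in two
dimensions, make $Z$ acyclic. The chain complex is then split, by the theorem of
Bouc and Kropholler--Wall \cite{B, KW} (see \cite[Theorem 4.4]{HY}). So
$P\oplus\bZ[\Omega_0]\cong\bZ[\Omega_1]$, where $\Omega_0$ and $\Omega_1$ are the
sets of cells of $Z$ of the two parities, without the base point. They have
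equally many $L$-fixed points for all $L\ne1$, so they agree up to free orbits.
Thus $P\oplus F\oplus T\cong F'\oplus T$, with $F$ and $F'$ free. The component
$T\to T$ is a stable automorphism with $\sw=\pm[P]$.
\end{proof}

Any two completions of an $i$-ready complex $Z$ lie in a third. Lemma \ref{swan},
applied to the quotients, shows that their obstructions define the same element
$o_i(Z)\in\tK(\bZ G)/B_i$.

\begin{lemma}\label{dress}
We have $o_1(X_0)=0$.
\end{lemma}

\begin{proof}
Let $Z$ be a completion of $X_0$. The finite group $\tK(\bZ G)/B_1$ is a module
over the Burnside ring. Localize at a prime $\ell$, and let $e_C$ be the
idempotent of the localized Burnside ring belonging to an $\ell$-perfect subgroup
$C$ (Dress \cite{D}). By hyperelementary induction \cite{Sw}, it suffices to show
that $e_C$ annihilates $o_1(X_0)$ when $C$ is cyclic of order prime to $\ell$.
Let $S=CQ$, where $Q$ is a Sylow $\ell$-subgroup of $N_G(C)$. The mark of $G/S$ at
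$C$ is prime to $\ell$, so $e_C[G/S]$ is a unit in the local ring cut out by
$e_C$. Also $e_C$ annihilates classes induced from subgroups of $S$ which do not
contain $C$. So it suffices to show that, modulo such classes, $\Res_So(Z)$ is a
sum of classes $\sw(u)$ with vertices in $\cF$.

Let $\cH$ be the family of $L\le S$ such that $L\cap O_p(S)\in\cF$ for all $p$. If
$L\notin\cH$, then $Z^L=X_0^L$ is acyclic by Theorem \ref{start}. Collapsing the
union of these fixed sets changes the homology of no fixed set. By Theorem
\ref{start} and Lemma \ref{swan}, $\Res_So(Z)$ is therefore a sum of classes
$\sw(u)$, where $u$ acts on a summand $M$ of a $p$-adic permutation module with
stabilizers in $\cH$. If $p\ne\ell$, then $O_p(S)$ is a Sylow subgroup, so the
vertices lie in $\cF$.

Suppose that $p=\ell$. Write $C=C_0\times C_1$, where $C_0\ne1$ is a Sylow
subgroup of $C$. Then $M_0=M^{C_0}$ is a summand of $M$, and $u$ preserves it and
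its complement. We have
$$\Ind_{C_1Q}^S\Res^S_{C_1Q}M_0=M_0\oplus(M_0\otimes I),$$
where $I$ is the augmentation submodule of the permutation module on $S/C_1Q$.
Note that $I^{C_0}=0$ and that $C_1$ acts trivially on $I$. Modulo induced
classes, we may thus replace the action of $u$ on $M_0$ by that of
$u^{-1}\otimes1$ on $M_0\otimes I$. Doing this for each $C_0$, we may assume that
$M^{C_0}=0$ for all of them.

An $\ell$-subgroup $R$ which does not centralize $C$ acts nontrivially on some
$C_0$, and then it fixes no nontrivial character of $C_0$. So, over
$\overline{\bF}_\ell$, the restriction of $M$ to $R$ is a sum of modules induced
from proper subgroups, and its Brauer quotient at $R$ is zero. Hence the vertices
centralize $C$, so they lie in $O_\ell(S)$. Since they belong to $\cH$, they
belong to $\cF$.
\end{proof}

\begin{lemma}\label{units}
Let $K=K_i\ne1$ be a $p$-group and $W=N_G(K)/K$. Every element of $B_i/B_{i+1}$ is
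represented by $\sw(u)$, where $u\in\bZ W$ is invertible modulo $p$ and acts on
$\bZ[G/K]$. The class depends only on $u$ modulo $p$.
\end{lemma}

\begin{proof}
Let $v$ be an automorphism of a $p$-adic permutation module with stabilizers among
$K_i,\dots,K_r$. Its Brauer quotient at $K$ lies in $\GL_k(\bF_pW)$. Up to
elementary matrices, this is a diagonal matrix with entries $u,1,\dots,1$. So it
suffices to show that $\sw(v)\in B_{i+1}$ when the Brauer quotient is the
identity. In that case $v=1+\beta\beta'$, where $\beta\beta'$ factors through a
permutation module with stabilizers among $K_{i+1},\dots,K_r$. By Whitehead's
lemma, $\sw(1+\beta\beta')=\sw(1+\beta'\beta)$.
\end{proof}

\begin{lemma}\label{basis}
Let $P$ be a stably free direct summand of a based free $\bZ G$-module $F_0$,
spanned by the columns of a matrix of size at most $\Lambda$, where
$\Lambda\ge n!$. There is a map $\phi\colon F_0\to F$ of free modules, of size
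$\Lambda^{O(1)}$, which restricts to an isomorphism on $P$.
\end{lemma}

\begin{proof}
We use the polynomial bounds for lattice bases and for solutions of integer linear
systems \cite[Ch.~5]{Sch}. The lattices generated by the Young symmetrizers give
an embedding $\bZ G\subseteq\mathfrak M=\prod_\lambda M_{d_\lambda}(\bZ)$ of
polynomial size. By Fourier inversion, $|G|\mathfrak M\subseteq\bZ G$. By
Jacobinski's cancellation theorem \cite[\S 51]{CR}, there is an isomorphism
$\psi\colon(\bZ G)^k\to P$.

Morita equivalence reduces $\mathfrak M$-lattices to $\bZ$-lattices, so there is
an isomorphism $\psi'\colon\mathfrak M^k\to\mathfrak MP$ of polynomial size. Write
$\psi=\psi'g$ with $g\in\GL_k(\mathfrak M)$. Gaussian elimination modulo $|G|$
gives $g'\in\GL_k(\mathfrak M)$ of polynomial size with $g'\equiv g$ modulo $|G|$.
Then $g^{-1}g'\in\GL_k(\bZ G)$, so $\psi'g'$ is an isomorphism $(\bZ G)^k\to P$ of
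polynomial size. Take for $\phi$ a solution of the linear system $\phi\psi'g'=1$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{acyclic}]
Suppose that we have an $i$-ready extension $X$ with $o_i(X)=0$. For $i=1$ we take
$X_0$, by Lemma \ref{dress}. Let $i<r$, and let $K=K_i$ be a $p$-group. Apply
Theorem \ref{cells}(1). By Lemma \ref{oliver}, $P/pP$ is a free submodule of
$\bF_p\cX$, and hence a summand. So there is a map $\phi\colon\bZ\cX\to F$, with
coefficients between $0$ and $p$, whose restriction to $P$ is an isomorphism
modulo $p$. Theorem \ref{cells}(2) gives an $(i+1)$-ready extension $X'$, and
$o_{i+1}(X')\in B_i/B_{i+1}$.

Apply Theorem \ref{cells}(3) to $X'$, with $u$ invertible modulo $p$, to get an
$(i+1)$-ready extension $X''$. Let $Z'$ be a completion of $X'$, and let $Z''$ be
a completion of $Z'\cup X''$, both using cells of types $G/K_j$ with $j>i$. The
translates of the $K$-fixed set form a subcomplex of $Z''/Z'$, whose chain complex
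is equivalent to the mapping cone of $u$ on $\bZ[G/K]$, up to a shift. Lemma
\ref{swan} applies to the quotient by this subcomplex. Hence
$$o_{i+1}(X'')=o_{i+1}(X')\pm\sw(u).$$
By Lemma \ref{units} we can choose $u$ so that this is zero.

We arrive at an $r$-ready extension with $o(X)=0$. Apply Theorem \ref{cells}(1)
with $K=1$. The module $P$ is stably free and $\bZ$-pure in $\bZ\cX$, so it is a
summand. Lemma \ref{basis} and Theorem \ref{cells}(2) give an acyclic extension.

Finally, the two enlargements at $K$ increase $|L|s_L$ by at most
$O(\log^2n)\,|K|s_K$ for $L\le K$, and they change $s_L$ only if $L$ is
subconjugate to $K$. There are $O(\log n)$ classes in $\cF$, and a chain in $\cF$
has at most $\alpha+1$ members. So throughout the construction all the $s_L$ are
at most $(\log n)^{O(\alpha)}\,q\max_Ks_K(X_0)$. This is $n^{o(1)}$ by Lemma
\ref{numbers}, which also justifies each use of Theorem \ref{cells}.
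\end{proof}

\section{Realization by directed graphs}\label{realize}

Let $X$ be the extension given by Theorem \ref{acyclic}, and put $s=s_1(X)$. We
will replace its simplices by \emph{labels}, that is, sets of arcs containing no
two opposite arcs. Two labels \emph{conflict} on a pair of points if they direct
it in opposite ways.

We begin with the apexes of $X_0$, which we continue to call frames. Each simplex
of $X$ contains at most one of them. A pair is \emph{protected} by a frame $y$ if
it joins columns $i$ and $i+1$ for some $i\ge1$. Each point lies in at most
$2n/m_0$ such pairs.

\begin{lemma}\label{frames}
There is an equivariant choice of labels $D_y$ for the frames, with the following
properties.
\begin{enumerate}
\item $D_y$ uses only pairs joining the two sides. It uses at least half of them,
including all protected pairs. Call the others \emph{blank}. Any two points on the
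same side have at least $n/10^4$ common neighbours along blank pairs.
\item Let $y\ne y'$ have the same sides, in either order. If $D$ and $D'$ are
obtained from $D_y$ and $D_{y'}$ by deleting $o(n)$ unprotected arcs at each
point, then they conflict.
\end{enumerate}
\end{lemma}

\begin{proof}
For each orbit of frames choose an antisymmetric array $M_{ij}$, indexed by
columns of opposite parity. Put $M_{i,i+1}=1$ for $i\ge1$. The other entries are
independent, equal to $0$ with probability $1/50$, and otherwise equally likely to
be $1$ or $-1$. Direct the pairs from column $i$ to column $j$ when $M_{ij}=1$,
and then reverse the protected pairs which lie in a row. This is $D_y$.

There are at most $m^7$ arrays of type $(\nu,m)$. For large $m_0$, the bounded
differences inequality allows us to assume the following.
\begin{itemize}
\item[(a)] Each column has zero entries against at most $3\%$ of the other side.
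Two columns on the same side both have zero entries against at least $0.03\%$ of
the other side, and have opposite nonzero entries against at least $45\%$.
\item[(b)] Compare two arrays of the same type by a bijection of the columns which
preserves or interchanges the sides. At least $1\%$ of the entries are opposite
and nonzero, unless the arrays belong to the same orbit and the bijection fixes at
least $90\%$ of the columns on each side.
\end{itemize}
Indeed, each condition in (a) fails with probability $e^{-\Omega(m)}$, and each
condition in (b) with probability $e^{-\Omega(m^2)}$. Part (1) follows from (a).

Suppose that $D$ and $D'$ do not conflict. Two points in different columns on one
side of $y$ are directed oppositely by $D$ towards at least $44\%$ of the other
side, and hence by $D'$ towards at least $37\%$. So they lie in different columns
of $y'$. By symmetry, $y$ and $y'$ have the same columns up to numbering, and so
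they have the same type. If two columns have opposite entries in the two arrays,
then at least half of the pairs between them were deleted. For any given column
this happens against less than $1\%$ of the other side. By (b), $y$ and $y'$ lie
in one orbit, and their numberings agree on $90\%$ of each side. A column with two
different numbers would have at least $35\%$ opposite entries, by (a). So the
numberings agree. The protected pairs now show that the rows agree, and $y=y'$.
\end{proof}

Write $\lambda(H)$ for the partition into components of $H$. Let $\cQ$ be the set
of pairs $(\sigma,\lambda(H))$, where $\sigma$ is a simplex and $H\in A_\sigma$.
Put $(\sigma',\lambda')\le(\sigma,\lambda)$ if $\sigma'\subseteq\sigma$ and
$\lambda$ refines $\lambda'$. Each frame gives one minimal element of $\cQ$, which
we identify with it. The other elements are \emph{ordinary}, and their stabilizers
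lie in $\cF$. Chains in $\cQ$ have at most $2s$ elements, there are
$2^{n^{1+o(1)}}$ chains, and there are $2^{n^{o(1)}}$ elements below any given
one. For a small graph $H$, let
$$\cQ_H=\{(\sigma,\lambda)\in\cQ: H\in A_\sigma,\ \lambda\text{ refines }
\lambda(H)\}.$$

\begin{lemma}\label{labels}
There is an equivariant choice of labels $D_c$, for the nonempty chains $c$ in
$\cQ$, with the following properties. If $c\subseteq c'$, then $D_c$ and $D_{c'}$
do not conflict. If $c,c'\subseteq\cQ_H$ and neither contains the other, then they
conflict on a pair joining two components of $H$.
\end{lemma}

\begin{proof}
We choose labels $D_z$ for the ordinary elements. Then $D_c$ is the union of the
$D_z$ for $z\in c$, with all pairs of opposite arcs removed. The first property is
immediate.

Let $z=(\sigma,\lambda)$ be ordinary, with stabilizer $K$. If $\sigma$ contains a
frame, then $\lambda$ is its partition into sides. In this case we call its blank
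pairs \emph{available} for $z$, and otherwise all pairs are available. A pair is
\emph{forbidden} for $z$ if it lies in one $K$-orbit of points, or is protected by
a frame in $\sigma$. Put $\delta=n^{-0.01}$. For each $K$-orbit of pairs which are
not forbidden, independently, put each of its two invariant orientations in $D_z$
with probability $\delta$, and neither with probability $1-2\delta$.

We treat the $G$-orbits in $\cQ$ from the bottom up, and condition each choice on
the following requirements, for all points $u\ne u'$.
\begin{itemize}
\item[(R1)] In $D_z$, the point $u$ has at most $n^{0.991}$ neighbours, and $u,u'$
have at most $n^{0.981}$ common neighbours.
\item[(R2)] Let $B$ be a block of $\lambda$ with $|B|\ge n/3s$ and $u\notin B$.
For at least $n^{0.979}$ points $w\in B$, the pair $uw$ is available, and $D_z$
directs one of $uw$, $u'w$ towards $w$ and the other away from $w$.
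\item[(R3)] If $z\ne z'$ are comparable ordinary elements, then at most
$n^{0.975}$ common neighbours of $u,u'$ in $D_z$ are neighbours of $u$ in
$D_{z'}$.
\end{itemize}
At each choice there are $2^{n^{o(1)}}$ new requirements. Group the points $w$
into $K$-orbits, and use (R1) for the earlier labels. Hoeffding's inequality then
shows that each requirement fails with probability at most $\exp(-n^{0.9})$. So we
condition on events of probability at least $1/2$. The joint law of the labels of
any $k$ orbits is therefore at most $2^k$ times the unconditioned law.

Fix $c$, $c'$ and the partition $\lambda(H)$; there are $2^{n^{1+o(1)}}$ choices.
It suffices to find $z\in c\setminus c'$, $z'\in c'\setminus c$, and a pair joining
two components of $H$, on which $D_z$ and $D_{z'}$ conflict and which no other
element of $c\cup c'$ uses. Suppose that each of $n^{1.8}$ pairs has unconditioned
probability at least $\delta^2/2$ of doing this. Among them, $n^{1.8-o(1)}$ depend
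on disjoint sets of choices. So the probability of failure is at most
$2^{4s}\exp(-n^{1.7})$, which is small enough for the union bound. There are three
cases.

\smallskip
(i) \emph{The chains contain different frames.} These have the same sides, namely
the components of $H$. By (R1), the ordinary elements of each chain cancel only
$o(n)$ arcs of its frame at each point, and no protected arcs. So Lemma
\ref{frames}(2) applies. From now on $c\cup c'$ contains at most one frame $y$,
and if it does, we may assume that $y\in c$.

\smallskip
(ii) \emph{The elements of $c\cup c'$ lie in distinct $G$-orbits.} Take any
$z\in c\setminus c'$ and $z'\in c'\setminus c$. Use the pairs which join two
components of $H$ and are forbidden for neither. If $y$ is present, use only the
pairs of $D_y$ when $z=y$, and only blank pairs otherwise. There are
$\Omega(n^2)$ such pairs, so the estimate above applies.

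\smallskip
(iii) \emph{There are ordinary elements $z\in c$ and $z'=gz\in c'$ with
$z'\ne z$.} Let $K$ be the stabilizer of $z$. Since $H$ is small, the partition of
$z$ has blocks $B,B'$ of size at least $n/3s$ in different components of $H$.
Consider the pairs $e$ between $B$ and $B'$ which are available for $z$ and
forbidden for neither $z$ nor $z'$. Along these pairs, any two points of $B$ have
at least $10^{-5}|B'|$ common neighbours, and similarly for $B'$. If at least
$n^{1.8}$ of them satisfy $g^{-1}e\notin Ke$, the estimate above applies.

Otherwise, for all but $O(n^{1.8})$ of these pairs $uw$, there is $k\in K$ with
$g^{-1}u=ku$ and $g^{-1}w=kw$. Discard the $O(n^{0.9})$ points which lie in more
than $n^{0.9}$ exceptional pairs, and any point on which $K$ does not act freely.
Each remaining point determines its element $k$, and the common neighbours show
that these elements are all equal. After replacing $g$ by $gk$, we may assume that
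$g$ fixes all but $O(n^{0.9})$ points of $B\cup B'$.

Choose a point $u$ with $u'=g^{-1}u\ne u$. One of the two blocks, say $B$, is not
in the component of $u$ in $H$. For each point $w$ given by (R2) and fixed by $g$,
the labels $D_z$ and $D_{gz}$ conflict on $uw$, and $y$ does not use this pair.
Apply (R3) to $c$ and to $g^{-1}c'$. It shows that the other ordinary elements use
at most $4sn^{0.975}$ of these pairs. So one of them is as required.
\end{proof}

\begin{proof}[The proof of Theorem \ref{main}]
For a directed graph $D$, let $H(D)$ be the graph of pairs which $D$ joins in both
directions. Let $\cP_0$ be the set of $D$ for which $H(D)$ is small. For each
nonempty chain $c$, put
$$R_c=\{D\in\cP_0: D_c\subseteq D,\ c\subseteq\cQ_{H(D)}\},$$
and define
$$\cP=\cP_0\setminus\bigcup_cR_c.$$
Each $R_c$ is closed under adding arcs within $\cP_0$, so $\cP$ is a monotone
property. It does not contain the complete directed graph. If $D\in R_c$, then
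$H(D)$ has at most $s$ components. So $\cP$ contains all directed graphs with at
most three arcs. Thus $\cP$ is nontrivial and simply connected, and it remains to
show that it is acyclic.

For a set $J$ of chains, let $R_J=\bigcap_{c\in J}R_c$, with $R_\emptyset=\cP_0$.
The reduced cochain complex of $\cP$ is equivalent to the Mayer--Vietoris total
complex $\bigoplus_J\CC^*(R_J)$. By Lemma \ref{labels}, $R_J$ is empty unless $J$
is totally ordered by inclusion. For such $J$ the labels do not conflict. Let
$A_J$ be the family of small graphs $H$ such that $\cQ_H$ contains all members of
$J$.

Over one pair of points, the cochain complex of the two arcs maps to the complex
of one edge. The empty set goes to $0$, the two single arcs go to the non-edge with
opposite signs, and the double arc goes to the edge. The tensor product of these
maps induces chain maps $\CC^*(R_J)\to\CC(A_J)$, compatible as $J$ varies. Filter
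by $H=H(D)$. Over $H\in A_J$ we get the augmentation of the cellular chain complex
of a cube, which has one coordinate for each pair that is neither in $H$ nor used
by a label $D_c$ with $c\in J$. So these maps are homology isomorphisms.

Now filter $\bigoplus_J\CC(A_J)$ by $H$. Over $H$ we get the augmented chain
complex of the barycentric subdivision of the order complex of $\cQ_H$. The poset
$\cQ_H$ retracts onto the face poset of $\{\sigma: H\in A_\sigma\}$ by
$$(\sigma,\lambda)\ge(\sigma,\lambda(H)).$$
So the projection $(\sigma,\lambda)\mapsto\sigma$ and the subdivision maps are
homology isomorphisms, and they are natural in $H$. Hence
$\bigoplus_J\CC(A_J)$ has the homology of $\CC(X)$, which is zero by Theorem
\ref{acyclic}.
\end{proof}

\begin{remark}
Sections \ref{fixed}--\ref{obstruction} concern only undirected graphs. Directions
enter through the cube in the last proof, which holds the labels without changing
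the homology. To prove Theorem \ref{main} for undirected graphs by this method, one
would need a substitute for this cube.
\end{remark}

\end{document}
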